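\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,array,longtable}
\allowdisplaybreaks
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\vw}{{\mathcal W}}
\newcommand{\gw}[2]{\langle\!\langle\,#2\,\rangle\!\rangle_{#1}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\p}{\partial}
\newcolumntype{L}{>{$}l<{$}}
\newcolumntype{R}{>{$}r<{$}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}

\title{The Kimura--Liu Relations on $\Mb_{3,2}$\\ from Relations in Codimension 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a direct proof of the genus-3 and genus-2 universal equations which Kimura and Liu found on $\Mb_{3,2}$, with all of their coefficients. Both equations are obtained by multiplying three short relations of codimension 2 by $\psi$ and $\lambda$ classes. The proof can be checked by hand.
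\end{abstract}

A relation among $\psi$ classes and boundary strata of $\Mb_{g,n}$ gives a differential equation for the Gromov--Witten potentials of every compact symplectic manifold. Such universal equations were found in genus 2 in \cite{Ge} and \cite{BP}, and in genus 3 in \cite{KL1}. In \cite{KL2}, Kimura and Liu expressed $\psi_1^2\psi_2$ on $\Mb_{3,2}$ in terms of 105 boundary classes $\Theta_1,\dots,\Theta_{105}$. They also found a linear relation among these classes, which gives a further genus-2 equation. Their proof determines the coefficients from 104 linear equations, generated by computer from the Gromov--Witten invariants of a point and of $\mathbb P^1$, and it needs the sixth Betti number of $\Mb_{3,2}$. The purpose of this paper is to derive both results directly.

Our starting point is that neither relation is really new in codimension 3. Let $\lambda$ be the first Chern class of the Hodge bundle. On $\Mb_3$, $\Mb_{3,1}$ and $\Mb_{3,2}$ respectively, the classes
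\[ \lambda^2,\qquad \psi_1^2-3\lambda\psi_1,\qquad 2\psi_1\psi_2+10\lambda(\psi_1+\psi_2)-5(\psi_1^2+\psi_2^2) \]
have short boundary expressions. Modulo these quadrics, $\psi_1^2\psi_2+\psi_1\psi_2^2$ can be reduced to zero in two ways. One reduction applies to $\psi_1^2\psi_2$ alone and gives the genus-3 equation. The difference of the two gives the genus-2 equation. It then remains to collect the boundary terms. There are no unknown coefficients, and no Gromov--Witten invariant or Betti number is needed.

The codimension-2 relations in genus 3 go back to Faber \cite{F} and Polito \cite{Po}. We derive them, in the form that we need, from the codimension-2 case of Pixton's relations \cite{PPZ}. Kimura and Liu asked at the end of \cite{KL2} how their equations are connected with \cite{Po} and \cite{PPZ}. The idea of extracting topological recursion relations from Pixton's relations has been pursued by Lin and Zhou \cite{LZ}. Earlier work is discussed further in Section~\ref{sec:compare}.

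The classes $\Theta_i$ are listed in Table~2 of the appendix, with the numbering of \cite{KL2}. Each of them also denotes a tensor in two vector fields $\vw_1,\vw_2$ on the big phase space, as we recall in Section~\ref{sec:pre}. The shortest of the equations involves
\begin{align*}
Q:={}&\tfrac5{24}\Theta_5+\tfrac29\Theta_6+5\Theta_9+\tfrac{16}3\Theta_{10}+\tfrac{40}3\Theta_{11}+\tfrac12\Theta_{15}+\tfrac16\Theta_{16}+\tfrac29\Theta_{23}+\tfrac1{18}\Theta_{33}\\
&+\tfrac1{18}\Theta_{35}+\tfrac1{30}\Theta_{39}+\tfrac1{30}\Theta_{44}+\tfrac9{10}\Theta_{47}+\tfrac1{30}\Theta_{53}+\tfrac2{15}\Theta_{56}+\tfrac35\Theta_{59}+\tfrac16\Theta_{61}+\tfrac{16}{15}\Theta_{63}\\
&+\tfrac{41}{90}\Theta_{68}+\tfrac45\Theta_{75}+\tfrac{16}5\Theta_{78}+\tfrac{92}{15}\Theta_{81}+\tfrac1{720}\Theta_{86}+\tfrac1{720}\Theta_{90}+\tfrac1{135}\Theta_{94}+\tfrac1{40}\Theta_{98}+\tfrac1{120}\Theta_{102}.
\end{align*}

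\begin{thm}[{\cite[Theorem 0.1]{KL2}}]\label{thm:skew}
The Gromov--Witten potentials of every compact symplectic manifold satisfy
\[ \gw3{T^2(\vw_1)\,T(\vw_2)}-\gw3{T^2(\vw_2)\,T(\vw_1)}=\tfrac17\bigl(Q(\vw_1,\vw_2)-Q(\vw_2,\vw_1)\bigr). \]
\end{thm}

The two main results of \cite{KL2} are Theorems~\ref{thm:g2} and \ref{thm:g3} below. All three theorems are proved in Section~\ref{sec:trr}.

\section{Preliminaries}\label{sec:pre}

We work in Chow rings with rational coefficients, and we write decorated dual graphs as \emph{words}. A vertex with set of half-edges $L$ is written
\[ (L),\qquad [L],\qquad \{L\},\qquad \langle L\rangle \]
according as its genus is $0,1,2,3$. The letters $x,y,z,w$ are marked points. Each of $a,b,c,d$ occurs twice in a word, if at all, and denotes a node. A prime on a letter is a $\psi$ class, and $\kappa$ inside a bracket is the class $\kappa_1$ of that vertex. A word stands for the push-forward under the gluing map, \emph{with no automorphism factor}. For example, $\{x'yaa\}=2\psi_x\delta_{\rm irr}$ on $\Mb_{3,2}$. We write $\sigma$ for the exchange of $x$ and $y$, and $\Sym=1+\sigma$. On $\Mb_{3,1}$ the marked point is $x$, and $\psi=\psi_x$.

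Let $\{\gamma_\alpha\}$ and $\{\gamma^\alpha\}$ be dual bases of the cohomology of a compact symplectic manifold. Let $\gw g{\vw_1\cdots\vw_k}$ be the $k$-th covariant derivative of its genus-$g$ descendant potential. Put $T(\vw)=\tau_+(\vw)-\gw0{\vw\gamma^\alpha}\gamma_\alpha$, where $\tau_+$ raises the descendant level by one. A word becomes a tensor as follows: a bracket of genus $g$ becomes $\gw g{\cdots}$, the letters $x,y$ become $\vw_1,\vw_2$, a repeated letter becomes a contracted pair $\gamma^\alpha,\gamma_\alpha$, and a prime becomes $T$. For example,
\[ \Theta_4=\{xa'\}(aybb)\quad\hbox{becomes}\quad \gw2{\vw_1\,T(\gamma^\alpha)}\gw0{\gamma_\alpha\,\vw_2\,\gamma^\beta\gamma_\beta}. \]
By the splitting axiom and the comparison of cotangent lines, every linear relation among words holds for the corresponding tensors (cf.\ \cite{Ge}, \cite{L}, \cite{LP}). So we only need to work on moduli spaces of curves.

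Let $\p_y$ be the pull-back under the map $\pi$ which forgets $y$. It adds $y$ to each bracket in turn. For each primed letter it also subtracts the word in which that letter and $y$ lie on a new rational vertex, with one prime fewer left at the node. Thus $\p_y\{x''\}=\{x''y\}-\{a'\}(axy)$. The pull-back from $\Mb_3$ to $\Mb_{3,1}$ is denoted by $\p$. For a class $X$ on $\Mb_{3,1}$, let $\iota X$ be obtained by attaching a rational tail which carries $x$ and $y$. Then
\begin{equation}\label{eq:lift}
\psi_x\p_yX=\p_y(\psi X)+\iota X,\qquad e(X):=\Sym(\psi_x\p_yX)=\Sym\p_y(\psi X)+2\iota X .
\end{equation}
The operator $\psi_y\p_y$ simply adds $y'$ to each bracket in turn. The push-forward $\pi_*$ replaces $\psi_y^{k+1}$ by the class $\kappa_k$ of its vertex, where $\kappa_0=2g-2+n$. We also have $\kappa_k=\p_y\kappa_k+\psi_y^k$.

The WDVV relation says that $\sum_{I\subset L}(xyIa)(azw\,L{\setminus}I)$ is symmetric in $x,y,z,w$. The recursion relations in genus 0 and 1 are
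\begin{equation}\label{eq:trr}
(x'yzL)=\sum_{\emptyset\ne I\subset L}(xIa)(ayz\,L{\setminus}I),\qquad
[x'L]=\tfrac1{24}(xLaa)+\sum_{\emptyset\ne I\subset L}(xIa)[a\,L{\setminus}I].
\end{equation}
Multiplication by $\lambda$ acts on each bracket in turn. By \cite{M},
\begin{equation}\label{eq:lambda}
\lambda(L)=0,\qquad \lambda[L]=\tfrac1{24}(Laa),\qquad \lambda\{L\}=\tfrac1{20}[Laa]+\tfrac1{10}\sum_{I\subset L}[Ia][a\,L{\setminus}I],
\end{equation}
and $\kappa_1=12\lambda+\sum\psi_i-\delta$, where $\delta$ is the total boundary. In particular,
\begin{equation}\label{eq:kappa}
\begin{gathered}
{}[\kappa ay]=\tfrac1{12}(aybb)+(ayb)[b],\qquad \{\kappa a\}=\{a'\}+\tfrac1{10}[abb]+\tfrac75[ab][b],\\
\{\kappa xa\}=\{x'a\}+\{xa'\}-(xab)\{b\}+\tfrac1{10}[xabb]+\tfrac75[xab][b]+\tfrac75[xb][ba].
\end{gathered}
\end{equation}

Finally we recall the genus-2 relations of Mumford \cite{M}, Getzler \cite{Ge} and Belorousski--Pandharipande \cite{BP}, which are collected in \cite[Section 2]{L}. They are $\{x''\}=M(x)$, $\{x'y'\}=G(x,y)$ and $B(x,y,z)=0$, where
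\begin{align*}
M(x)={}&\tfrac7{10}(xab)[a][b]+\tfrac1{10}(xab)[ab]-\tfrac1{240}[xa](abb)+\tfrac{13}{240}(xaab)[b]+\tfrac1{960}(xaabb),\\[4pt]
G(x,y)={}&3\{a'\}(axy)+\tfrac{13}{10}(xyab)[a][b]-\tfrac45(xya)[ab][b]+\tfrac{23}{240}(xyaab)[b]\\
&-\tfrac1{80}[xya](abb)+\tfrac7{30}(xyab)[ab]-\tfrac1{30}(xya)[abb]+\tfrac1{576}(xyaabb)\\
&+\Sym\bigl(\tfrac45[xa](ayb)[b]+\tfrac1{48}[xa](aybb)+\tfrac1{30}[xab](aby)\bigr),\\[4pt]
B(x,y,z)={}&2\{a\}(axb)(byz)-2\{a'\}(axyz)-\tfrac15(xyzab)[a][b]+\tfrac65(xyza)[ab][b]\\
&-\tfrac1{120}(xyzaab)[b]+\tfrac1{120}[xyza](abb)-\tfrac1{10}(xyzab)[ab]+\tfrac1{20}(xyza)[abb]\\
&+\sum_{\rm cyclic}\Bigl(\{xa'\}(ayz)-\{x'a\}(ayz)+\tfrac25(yzab)[ax][b]-\tfrac45[a](axb)[byz]\\
&\qquad+\tfrac65[ya](axb)[bz]-\tfrac35(yza)[ab][bx]+\tfrac25[a][abx](byz)+\tfrac1{40}(yzaab)[bx]\\
&\qquad-\tfrac1{40}(xaab)[byz]+\tfrac1{10}(yzab)[abx]-\tfrac1{30}(xab)[abyz]+\tfrac1{60}[aabx](byz)\Bigr).
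\end{align*}
Getzler's relation holds in the Chow ring because it follows from the other two on forgetting $z$ in $\psi_xB(x,y,z)$.

\section{Relations in codimension 2}\label{sec:two}

On $\Mb_3$ we put
\begin{gather*}
U=\{a'a\},\qquad V=\{a'\}[a],\\
H_1=[aabb],\quad H_2=[a][ab][b],\quad H_3=[aab][b],\quad H_4=[ab][ab],\quad H_5=\{a\}(abb).
\end{gather*}
Define $A,Z$ on $\Mb_3$, $\,N,h,F$ on $\Mb_{3,1}$, and $q$ on $\Mb_{3,2}$ by
\begin{align*}
A={}&U+8V+\tfrac5{24}H_1+\tfrac{12}5H_2+\tfrac85H_3+\tfrac32H_4-\tfrac13H_5,\\
Z={}&-U-32V-\tfrac1{120}H_1-\tfrac{24}5H_2-\tfrac25H_3-\tfrac{27}{10}H_4+\tfrac43H_5,\\
N={}&-24\{x'aa\}-72\{x'a\}[a]-48\{a'\}[ax]+48\{a\}(axb)[b]\\
&+12\{ab\}(abx)+2\{a\}(axbb)+\tfrac65[aab][bx]+\tfrac{144}5[a][ab][bx],\\
h={}&\{xaa\}+4\{xa\}[a],\qquad\qquad F=60\lambda-30\psi-3h,\\
q={}&\Sym\bigl(12\{x'a\}[ay]-30\{xa'\}[ay]+\tfrac54\{xa\}(aybb)+30\{xa\}(ayb)[b]+3\{xab\}(aby)\bigr)\\
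&-3[xab][aby]+12[xa][ab][by].
\end{align*}

\begin{lem}\label{lem:two}
The following relations hold on $\Mb_{3,2}$, $\Mb_{3,1}$ and $\Mb_3$ respectively:
\begin{align}
12\psi_x\psi_y+e(F)+q&=0,\label{eq:P}\\
168(\psi^2-3\lambda\psi)&=N+\p Z=:r,\label{eq:R}\\
84\lambda^2&=A.\label{eq:A}
\end{align}
\end{lem}

\noindent{\bf Proof}:
We use the following case of \cite[Theorem 1]{PPZ}, which holds in the Chow ring by \cite{J}. We have divided each class of codimension $k$ by $12^k$. Let $n\le2$ and $\epsilon\in\{0,1\}^n$. For a stable graph $\Gamma$ of genus 3 with $n$ legs, give each vertex $v$ a variable $\zeta_v$ with $\zeta_v^2=1$, and multiply the factors
\[
\begin{array}{ll}
1+5\zeta\kappa_1+\frac{25}2\kappa_1^2-180\kappa_2&\hbox{for each vertex},\\[2pt]
1-5\zeta\psi+\frac{385}2\psi^2&\hbox{for each leg with }\epsilon_i=0,\\[2pt]
\zeta+7\psi-\frac{455}2\zeta\psi^2&\hbox{for each leg with }\epsilon_i=1,\\[2pt]
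5\zeta_1\zeta_2-7+\frac{455}2(\zeta_1\psi_1+\zeta_2\psi_2)-\frac{385}2(\zeta_1\psi_2+\zeta_2\psi_1)&\hbox{for each edge, with ends }1,2.
\end{array}
\]
Take the coefficient of $\prod\zeta_v^{g(v)-1}$, divide by $2^{h^1(\Gamma)}|{\rm Aut}\,\Gamma|$, and push forward to $\Mb_{3,n}$. Then the sum over $\Gamma$ vanishes in codimension 2.

\medskip\noindent\emph{Step 1.} Subtract the relation with $\epsilon=(0,0)$ from the relation with $\epsilon=(1,1)$. The difference of the leg factors is
\[
\begin{array}{ll}
12\zeta(\psi_x+\psi_y)+24\psi_x\psi_y-420(\psi_x^2+\psi_y^2)+\cdots&\hbox{if $x,y$ lie on one vertex},\\[2pt]
\zeta_x\zeta_y-1+(5\zeta_x+7\zeta_y)\psi_x+(7\zeta_x+5\zeta_y)\psi_y+\cdots&\hbox{otherwise.}
\end{array}
\]
So a graph with two edges contributes only if $x$ and $y$ lie on different vertices. Dividing by 12, we obtain
\begin{align*}
0={}&2\psi_x\psi_y-3[xab][aby]-2[xa][ab][by]\\
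&+\Sym\Bigl(5\kappa_1\psi_x-35\psi_x^2-\tfrac12\{x'yaa\}-7\{x'ya\}[a]+5\{a\}[ax'y]\\
&\qquad+5\{\kappa xa\}[ay]-35\{xa'\}[ay]-5\{xa\}[\kappa ay]+35\{xa\}[a'y]-2\{xa\}[ay']\\
&\qquad-\tfrac12[xaab][by]+\tfrac12\{xa\}(aybb)+3\{xab\}(aby)\\
&\qquad-7[xa][ayb][b]+7\{xa\}(ayb)[b]+5[xa](ayb)\{b\}\Bigr).
\end{align*}
Now substitute \eqref{eq:kappa}, $\,[a'y]=[ay']=\frac1{24}(aybb)+(ayb)[b]$, and
\[ \kappa_1\psi_x=12\lambda\psi_x+\psi_x^2+\psi_x\psi_y-\tfrac12\{x'yaa\}-\{x'ya\}[a]-\{a\}[ax'y]-\{x'a\}[ay]-\{ya\}[ax']. \]
The result is \eqref{eq:P}.

\medskip\noindent\emph{Step 2.} Multiply \eqref{eq:P} by $\psi_y$ and forget $y$. This gives
\begin{align*}
0={}&12\kappa_1\psi+5\psi F+60\lambda\kappa_1-30\kappa_2-3\{\kappa xaa\}-12\{\kappa xa\}[a]+12\{x'a\}[a]\\
&-30\{xa'\}[a]-90\{a'\}[ax]+\tfrac54\{xa\}(abb)+\tfrac{15}4\{a\}(axbb)\\
&+90\{a\}(axb)[b]+12\{ab\}(abx)-6[xab][ab]+12[xa][ab][b].
\end{align*}
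In the first term use $\kappa_1=12\lambda+\psi-\delta$. In the third and fourth use $\kappa_k=\p\kappa_k+\psi^k$. With $K_0=\{\kappa aa\}$ and $K_1=\{\kappa a\}[a]$, substitute also
\begin{gather*}
\{\kappa xaa\}=\p K_0+\{x'aa\},\qquad \{\kappa xa\}[a]=\p K_1+\{x'a\}[a]-\{\kappa a\}[ax],\qquad 2[xab][ab]=\p H_4,\\
\{xa'\}[a]=\p V+\{a\}(axb)[b]-\{a'\}[ax],\qquad \{xa\}(abb)=\p H_5-\{a\}(axbb).
\end{gather*}
After expanding $[ax']$ and $\{\kappa a\}[ax]$ by \eqref{eq:trr} and \eqref{eq:kappa}, we get $168(\psi^2-3\lambda\psi)=N+\p Z_0$, where
\[ Z_0=60\lambda\kappa_1-30\kappa_2-3K_0-12K_1-30V-3H_4+\tfrac54H_5 . \]
Multiplying this relation by $\psi$ and forgetting $x$, we get
\begin{equation}\label{eq:push}
168\kappa_2-504\lambda\kappa_1=4Z_0-24K_0-72K_1-48V+\tfrac{144}5H_2+\tfrac65H_3+2H_5 .
\end{equation}

\medskip\noindent\emph{Step 3.} The relation of \cite{PPZ} with $n=0$ reads
\[ 180\kappa_2=\tfrac{25}2\kappa_1^2-\tfrac52K_0-35K_1+\tfrac{35}2U+\tfrac{455}2V+\tfrac18H_1+\tfrac{49}2H_2+\tfrac72H_3+\tfrac{37}4H_4-\tfrac{455}{48}H_5 . \]
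From $\kappa_1=12\lambda-\frac12\{aa\}-\{a\}[a]$, \eqref{eq:lambda} and \eqref{eq:kappa} we have
\begin{align*}
\kappa_1^2&=12\lambda\kappa_1-\tfrac12K_0-K_1-\tfrac1{24}H_5,& K_0&=2U+\tfrac1{10}H_1+\tfrac75(H_3+H_4)-H_5,\\
\lambda\kappa_1&=12\lambda^2-\tfrac1{40}H_1-\tfrac15H_2-\tfrac3{20}H_3-\tfrac1{10}H_4-\tfrac1{24}H_5,& K_1&=V+\tfrac75H_2+\tfrac1{10}H_3 .
\end{align*}
Hence
\[ \kappa_2=10\lambda^2+V-\tfrac1{40}H_1-\tfrac25H_2-\tfrac15H_3-\tfrac1{10}H_4-\tfrac1{24}H_5 . \]
With these values \eqref{eq:push} becomes $72(84\lambda^2-A)=0$, which is \eqref{eq:A}. The same values and \eqref{eq:A} give $Z_0=Z$, which proves \eqref{eq:R}. $\Box$

\section{Topological Recursion Relations on $\Mb_{3,2}$}\label{sec:trr}

We now multiply the relations of Lemma~\ref{lem:two} by divisors. Put
\[ C_1=\{x'y'aa\},\quad C_2=\{x'y'a\}[a],\quad Y=\psi_y\p_yN+24C_1+72C_2,\quad S=\Sym\bigl(\psi_yq-12\{x'a\}[ay']\bigr). \]
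The classes
\[ \beta_0=B(x,d,d),\qquad \beta_1=\p_dB(x,y,d),\qquad \beta_2=B(x,y,d)[d] \]
are zero. Here and below, the two copies of $d$ are treated as distinct marked points and are glued at the end. The $\beta_i$ serve only to remove words which are not among the $\Theta_i$. Terms which come from $\Mb_{3,1}$ are collected in
\begin{align*}
E_0&=\psi\p Z+\tfrac13\beta_0,\\
E_1&=15\psi\p A+\tfrac{15}2\lambda r+126\lambda\psi h+\tfrac{17}2\beta_0,\\
E_2&=5\psi\p A+2\psi\p Z+\tfrac54\psi N+21\psi^2h-21\lambda\psi h+\tfrac12\beta_0,\\
O_1&=\sigma\p_yE_0+\Sym\p_yE_1+\iota\bigl(840\psi^2-60\p A-4\p Z-5N+252\lambda h\bigr),\\
O_2&=\Sym\p_yE_2+\iota\bigl(10\p A+4\p Z+\tfrac52N+42\psi h-42\lambda h\bigr).
\end{align*}

\begin{lem}\label{lem:three}
On $\Mb_{3,2}$ we have
\begin{align}
168\,\psi_x^2\psi_y&=-24(C_1+2\beta_1)-72(C_2+2\beta_2)-42\lambda q+Y+O_1,\label{eq:I}\\
0&=6C_1+60C_2-168\beta_2+7\lambda q-7S+\tfrac34\Sym Y+O_2.\label{eq:II}
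\end{align}
\end{lem}

\noindent{\bf Proof}:
Multiply \eqref{eq:P} by $\lambda$, apply $\psi_y\p_y$ to \eqref{eq:R}, and multiply \eqref{eq:P} by $\psi_x+\psi_y$. Since $\psi_x$ and $\psi_y$ annihilate the image of $\iota$, we obtain
\begin{align}
12\lambda\psi_x\psi_y&=-\lambda q-e(\lambda F),\label{eq:a}\\
168\psi_x^2\psi_y-504\lambda\psi_x\psi_y&=-24C_1-72C_2+Y+\psi_y\p_y\p Z,\label{eq:b}\\
18\Sym\psi_x^2\psi_y-120\lambda\psi_x\psi_y&=-6C_1-24C_2+S+e(\psi F).\label{eq:c}
\end{align}
Adding 42 times \eqref{eq:a} to \eqref{eq:b} gives
\[ 168\psi_x^2\psi_y=-24C_1-72C_2-42\lambda q+Y+\psi_y\p_y\p Z+e(-42\lambda F). \]
By \eqref{eq:R} and \eqref{eq:A},
\[ -42\lambda F=420\psi^2-30\p A-\tfrac52r+126\lambda h,\qquad -42\lambda\psi F=E_1 . \]
So the last two terms add up to $O_1$ by \eqref{eq:lift}. This proves \eqref{eq:I}.

In the combination $\frac34\Sym\eqref{eq:b}-7\,\eqref{eq:c}-7\,\eqref{eq:a}$ the left sides cancel. Thus
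\[ 0=6C_1+60C_2+7\lambda q-7S+\tfrac34\Sym Y+e\bigl(\tfrac34\p Z+7(\lambda-\psi)F\bigr). \]
By \eqref{eq:R} and \eqref{eq:A}, the argument of $e$ equals $5\p A+2\p Z+\frac54N+21(\psi-\lambda)h$. So the last term is $O_2$ by \eqref{eq:lift}. This proves \eqref{eq:II}. $\Box$

\medskip
Let $c_i$ and $\omega_i$ be the numbers in the last two columns of Table~2. In the notation of \cite[Section 2]{KL2} we have $a_i=c_i+a_2\omega_i$. Thus $c_i=\tilde a_i$, and $\sum\omega_i\Theta_i$ is the tensor $\Omega(\vw_1,\vw_2)+\Omega(\vw_2,\vw_1)$ of that paper. It involves only genera $0,1,2$.

\begin{thm}[{\cite[Theorem 2.3]{KL2}}]\label{thm:g2}
The class $\sum_{i=1}^{105}\omega_i\Theta_i$ vanishes on $\Mb_{3,2}$. Hence, for every compact symplectic manifold and all vector fields $\vw_1,\vw_2$ on its big phase space,
\[ \sum_{i=1}^{105}\omega_i\,\Theta_i(\vw_1,\vw_2)=0 . \]
\end{thm}

\begin{thm}[{\cite[Theorem 2.4]{KL2}}]\label{thm:g3}
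We have $\psi_x^2\psi_y=\sum_{i=1}^{105}c_i\Theta_i$ on $\Mb_{3,2}$. Hence, for every compact symplectic manifold and all vector fields $\vw_1,\vw_2$ on its big phase space,
\[ \gw3{T^2(\vw_1)\,T(\vw_2)}=\sum_{i=1}^{105}c_i\,\Theta_i(\vw_1,\vw_2). \]
\end{thm}

\noindent{\bf Proof of Theorems \ref{thm:g2} and \ref{thm:g3}}:
Expand each term of Lemma~\ref{lem:three} by the rules of Section~\ref{sec:pre}. The expansions are the columns of Table~2. Adding along each row, we find that \eqref{eq:II} and \eqref{eq:I} read
\[ 0=\sum_i\omega_i\Theta_i,\qquad 168\,\psi_x^2\psi_y=\sum_i\bigl(168c_i-\tfrac83\omega_i\bigr)\Theta_i . \]
The first equation is Theorem~\ref{thm:g2}. The two together give Theorem~\ref{thm:g3}. $\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{thm:skew}}:
Apply $1-\sigma$ to Theorem~\ref{thm:g3}. Only the rows of Table~2 with two indices $i|j$ survive. In each of them, $7(c_i-c_j)$ is the coefficient of $\Theta_i$ in $Q-\sigma Q$. $\Box$

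\medskip
\noindent{\bf Remark}: Theorem~\ref{thm:skew} needs only the single product \eqref{eq:b}, which gives
\[ 168(\psi_x^2\psi_y-\psi_x\psi_y^2)=(1-\sigma)(Y-\p_yE_0). \]
The denominator 7 thus comes from the coefficient $168=7\cdot24$ in \eqref{eq:R}.

\section{Comparison with known proofs}\label{sec:compare}

In \cite{KL2}, the existence of a formula for $\psi_x^2\psi_y$ is deduced from theorems of Ionel, Faber--Pandharipande and Yang. The coefficients are constrained by invariants computed from the Virasoro constraints for a point and for $\mathbb P^1$. Solving the resulting system leaves one free parameter, and Bergstr\"om's calculation of the cohomology of $\Mb_{3,2}$ is used to show that this parameter multiplies a true relation. Lemmas~\ref{lem:two} and \ref{lem:three} replace all of these steps. Our only input in genus 3, apart from Mumford's formula for $\kappa_1$, is the theorem of \cite{PPZ} in codimension 2. No relation of codimension 3 is quoted. Some tabulation remains because the statements have 105 coefficients, but each coefficient is a short sum which can be checked separately.

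Lin and Zhou \cite{LZ} give an algorithm for deriving tautological relations from Pixton's relations and apply it in genus at most 3. We know that work only from its abstract, so we have not compared individual formulas. Clader, Janda, Wang and Zakharov \cite{CJWZ} prove that every monomial of degree $g$ in $\psi$ classes has a boundary expression without $\kappa$ classes, and they note that this also follows from \cite{KLLS}. In genus 3 their algorithm starts from graph sums of codimension 4 with additional marked points, and they do not derive the coefficients above. Janda and Wang \cite{JW} evaluate two coefficients of these expressions in all genera. Their values agree with $c_1=5$ and $c_{104}=1/23040$.

Kimura and Liu explain that Theorem~\ref{thm:g2} does not follow from the earlier genus-2 equations. Equation~\eqref{eq:II} shows where it does come from: it is the boundary term of a linear syzygy among the quadrics of Lemma~\ref{lem:two}.

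\appendix
\section{Expansion of the boundary terms}

A column of a table lists the coefficients of the class at its head, \emph{multiplied by the number $D$ of the row}. The exceptions are $c_i$ and $\omega_i$, which are not multiplied by $D$. A dot means 0.

Every expansion follows the same procedure. We remove $\lambda$ by \eqref{eq:lambda}, remove primes in genus 0 and 1 by \eqref{eq:trr}, and remove pairs of primes in genus 2 by $M$, $G$ and their pull-backs:
\begin{align*}
\{x''d\}&=\{a'\}(axd)+\p_dM(x),\\
\{x''dd\}&=2\{a'b\}(abx)+\{a'\}(axbb)-\{a\}(axb)(bcc)+\p_d\p_dM(x),\\
\{x'd'd\}&=\{a'b\}(abx)+\{x'a\}(abb)+\p_dG(x,d),\\
C_1&=\Sym\bigl(2\{y'ab\}(abx)+\{y'a\}(axbb)\bigr)-2\{ab\}(axc)(cyb)+\p_d\p_dG(x,y),\\
C_2&=\Sym\{y'a\}(axb)[b]+[d]\,\p_dG(x,y).
\end{align*}
Words which differ by the WDVV relation on $\Mb_{0,4}$ are identified.

\subsection{Classes on $\Mb_{3,1}$}

Let $t_1,\dots,t_{30}$ be the words of Table~1. We have $\psi\p U=\{x'd'd\}$, $\ \psi\p V=G(x,d)[d]+\frac1{24}t_3+t_5$, and
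\begin{align*}
\psi\p H_1&=4t_7+\tfrac1{24}t_{12}+t_{14}+4t_{16}+4t_{18}+2t_{20},&\psi\p H_4&=4t_{11}+\tfrac1{12}t_{16}+2t_{26},\\
\psi\p H_2&=4t_8+t_{22}+\tfrac1{24}t_{24}+\tfrac1{12}t_{30},&\psi\p H_5&=t_2+t_4,\\
\psi\p H_3&=2t_9+2t_{10}+\tfrac1{24}(t_{14}+t_{20})+t_{24}+2t_{26}+t_{30}.
\end{align*}
These give $\psi\p A$ and $\psi\p Z$. The columns $\psi N$ and $\psi^2h$ use the formulas for $\{x''d\}$ and $\{x''dd\}$. For $\lambda r=\lambda N+\p(\lambda Z)$ and $\lambda\psi h$ we note that
\begin{align*}
\lambda Z={}&-\tfrac43\{a'\}(abb)-\tfrac7{2880}(aabbcc)-\tfrac{17}{120}[a](abbcc)-\tfrac{23}{60}[ab](abcc)-\tfrac1{10}[abc](abc)\\
&-\tfrac{32}5[a][b][c](abc)-\tfrac{34}{15}[a](abcc)[b]-\tfrac{18}5[ab](abc)[c]-\tfrac13[a][ab](bcc),\\
\lambda h={}&\tfrac16\{xa\}(abb)+\tfrac1{20}[xaabb]+\tfrac25[xab][ab]+\tfrac25[xaab][b]+\tfrac15[aab][bx]\\
&+\tfrac45[a][axb][b]+\tfrac45[a][ab][bx].
\end{align*}
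The last three columns are the linear combinations defined in Section~\ref{sec:trr}.

{\scriptsize\setlength{\tabcolsep}{3.5pt}
\begin{longtable}{RLR|RR|RRRRRRR|RRR}
\caption{Classes on $\Mb_{3,1}$.}\\
i&t_i&D&\psi\p U&\psi\p V&\psi\p A&\psi\p Z&\psi N&\psi^2h&\lambda r&\lambda\psi h&\beta_0&E_0&E_1&E_2\\ \hline
\endfirsthead
i&t_i&D&\psi\p U&\psi\p V&\psi\p A&\psi\p Z&\psi N&\psi^2h&\lambda r&\lambda\psi h&\beta_0&E_0&E_1&E_2\\ \hline
\endhead
1&\{xa'\}(abb)&6&.&.&.&.&.&.&-8&.&6&2&-9&3\\
2&\{x'a\}(abb)&6&6&.&4&2&.&.&-18&1&-6&.&.&.\\
3&\{a'\}(axbb)&24&72&1&80&-104&-624&24&-80&.&-48&-120&192&-108\\
4&\{a\}(axb)(bcc)&6&-18&.&-20&26&156&-6&20&.&12&30&-48&27\\
5&\{a'\}(axb)[b]&1&.&4&32&-128&-120&4&.&.&.&-128&480&-162\\
6&\{a'b\}(abx)&1&4&.&4&-4&-48&2&.&.&.&-4&60&-6\\
7&[aabc](bcx)&30&.&.&25&-1&-72&3&-126&6&.&-1&186&-30\\
8&[a][ab](bxc)[c]&5&.&.&48&-96&-360&28&-168&12&.&-96&972&-66\\
9&[a][abc](bcx)&30&-24&1&80&-32&-216&12&-432&24&24&-24&1188&-174\\
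10&[aab](bxc)[c]&30&24&-1&112&-16&-972&42&-324&18&-24&-24&1314&-195\\
11&[ab][ac](bcx)&5&.&.&30&-54&-168&7&-84&4&.&-54&324&-105\\
12&(xaabbcc)&5760&10&.&60&-12&-144&6&-302&12&.&-12&147&-30\\
13&[xa](abbcc)&240&5&.&5&-5&24&-1&-46&.&6&-3&-219&27\\
14&[a](axbbcc)&2880&276&5&1108&-508&-3960&168&-4872&192&-24&-516&4068&-942\\
15&[xab](abcc)&120&5&.&5&-5&24&-1&-46&.&6&-3&-219&27\\
16&[ab](abxcc)&120&42&.&157&-73&-600&25&-670&26&-6&-75&555&-135\\
17&[xabc](abc)&180&6&.&6&-6&.&.&-18&.&-12&-10&-147&12\\
18&[abc](abcx)&60&16&.&66&-18&-288&12&-294&12&12&-14&399&-60\\
19&[xaab](bcc)&240&-3&.&-3&3&24&-1&.&.&6&5&6&3\\
20&[aab](bxcc)&240&-3&.&113&-5&-300&13&-588&26&6&-3&612&-90\\
21&[xa][b][c](abc)&5&.&4&32&-128&.&.&-144&.&.&-128&-600&-96\\
22&[a][b][c](abcx)&10&.&13&128&-464&-504&28&-208&8&.&-464&1368&-498\\
23&[xa](abcc)[b]&240&192&5&232&-352&72&-4&-1472&.&96&-320&-6744&510\\
24&[a](abxcc)[b]&240&312&23&904&-1192&-4968&220&-2704&104&-48&-1208&5976&-1662\\
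25&[xab](abc)[c]&30&24&1&32&-56&.&.&-108&.&-48&-72&-738&24\\
26&[ab](abcx)[c]&30&102&7&344&-512&-2232&96&-900&36&24&-504&3150&-822\\
27&[ab](abc)[cx]&5&4&.&4&-4&.&.&-42&.&12&.&-153&18\\
28&[xa][ab](bcc)&30&.&.&.&.&.&.&26&.&-18&-6&42&-9\\
29&[a][axb](bcc)&240&.&-3&-24&96&72&-4&-80&.&96&128&-144&126\\
30&[a][ab](bxcc)&240&-192&5&280&-160&-648&52&-1856&104&288&-64&5832&-678
\end{longtable}}

\subsection{Classes on $\Mb_{3,2}$}

A row of Table~2 labelled $i|j$ displays $\Theta_i$, and $\Theta_j=\sigma\Theta_i$. An entry $u|v$ gives the coefficients of $\Theta_i$ and $\Theta_j$, and a single entry applies to both. The auxiliary words $\Theta_{106}$ and $\Theta_{107}$ cancel in \eqref{eq:I} and \eqref{eq:II}.

The WDVV relations on $\Mb_{0,5}$ give
\[ \{a\}(axb)(bycc)=\Theta_{26}-\Theta_{27}+\Theta_{28},\qquad \{a\}(ayb)(bxcc)=\Theta_{27}+\Theta_{28}-\Theta_{30}, \]
where $\Theta_{27}=\{a\}(axbc)(bcy)$ and $\Theta_{30}=\{a\}(axyb)(bcc)$. These last two words then have coefficient 0 in every column, including $c_i$ and $\omega_i$, so their rows are omitted.

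The columns $Y$ and $S$ are the expansions of
\begin{align*}
Y={}&-72\{x'a\}[ay']-48G(y,d)[dx]-48\{a'\}[axy']+\psi_y\p_y(\hbox{the last five terms of }N),\\
S={}&\Sym\bigl(12\{y''a\}[ax]-30G(y,d)[dx]-30\{xa'\}[ay']-3[xab][aby']+12[xa][ab][by']\\
&\qquad+\tfrac54\Theta_5+30\Theta_9+3\Theta_{15}+\tfrac54\Theta_{23}\bigr).
\end{align*}
The columns $O_1$ and $O_2$ are read off from their definitions and Table~1. For $i\ge7$, $\p_yt_i$ is obtained by adding $y$ to each bracket in turn. The remaining pull-backs are
\begin{align*}
\p_yt_1&=\Theta_2+\Theta_4-\Theta_{23},&\p_y(t_3-t_4)&=\Theta_6+\Theta_7-\Theta_{24}-\Theta_{26}-2\Theta_{28},\\
\p_yt_6&=\Theta_{16}+\Theta_{17}-\Theta_{29},&\p_yt_5&=\Theta_{10}+\Theta_{11}+\Theta_{13}-\Theta_{31}.
\end{align*}

As an example, consider $\Theta_{82}=[a][b][c](abcxy)$, for which $D=10$. It occurs in $C_2$ through the term $\frac{13}{10}(xyab)[a][b]$ of $G$, in $\beta_2$ through the term $-\frac15(xyzab)[a][b]$ of $B$, and in $\p_yt_{22}$. Its entries under $O_1$ and $O_2$ are therefore $-464+2\cdot1368=2272$ and $2\cdot(-498)=-996$. Equations \eqref{eq:II} and \eqref{eq:I} give
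\[ 10\,\omega_{82}=60\cdot13+168\cdot2-996,\qquad 10\bigl(168c_{82}-\tfrac83\omega_{82}\bigr)=-72(13-4)+2272, \]
so that $\omega_{82}=12$ and $c_{82}=81/70$.

{\scriptsize\setlength{\tabcolsep}{2pt}
\begin{longtable}{RLR|RRRRRRRRR|RR}
\caption{Classes on $\Mb_{3,2}$.}\\
i&\Theta_i&D&C_1&C_2&\beta_1&\beta_2&\lambda q&S&Y&O_1&O_2&c_i&\omega_i\\ \hline
\endfirsthead
i&\Theta_i&D&C_1&C_2&\beta_1&\beta_2&\lambda q&S&Y&O_1&O_2&c_i&\omega_i\\ \hline
\endhead
1&\langle a''\rangle(axy)&1&.&.&.&.&.&.&.&840&.&5&0\\
2&\{xya'\}(abb)&3&.&.&.&.&.&.&.&-8&3&0&1\\
3|5&\{x'a\}(aybb)&4&4&.&-4&.&2&5&-12|8&.&.&0|5/168&0\\
4|6&\{xa'\}(aybb)&12&.&.&12&.&-15&-15&.&18|82&-48&-1/36|1/252&-4\\
7&\{a'\}(axybb)&1&3&.&-2&.&.&.&-2&11&-9&7/24&6\\
8|10&\{xa'\}(ayb)[b]&1&.&.&.&1&.&-30&.&352|480&-162&-2/3|2/21&-120\\
9|106&\{y'a\}(axb)[b]&1&.&1&.&-1&.&30&48|{-72}&.&.&5/7|0&0\\
11|12&\{a'\}(axb)[by]&1&.&.&.&.&.&-78&0|{-192}&480|352&-162&20/3|100/21&240\\
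13&\{a'\}(axyb)[b]&1&.&3&.&-2&.&.&-48&832&-324&7&120\\
14|16&\{xa'b\}(aby)&1&.&.&1&.&.&.&.&56|60&-6&-1/21|{-1/42}&-6\\
15|107&\{y'ab\}(abx)&1&2&.&-1&.&.&3&12|0&.&.&1/14|0&0\\
17&\{a'b\}(abxy)&1&6&.&-2&.&.&.&.&116&-12&11/14&24\\
18&\{a'ab\}(bxy)&1&.&.&-1&.&.&.&.&-56&6&1/21&6\\
19&\{aab'\}(bxy)&1&3&.&1&.&.&.&.&120&-18&0&0\\
20&\{a'\}[ab](bxy)&1&.&.&.&.&.&.&-48&-112&-168&-100/21&-240\\
21&[a]\{ab'\}(bxy)&1&.&3&.&1&.&.&.&360&-12&0&0\\
22&[a]\{a'b\}(bxy)&1&.&.&.&-1&.&.&.&-352&-48&2/3&120\\
23|24&\{xa\}(ayb)(bcc)&12&.&.&-12&.&15&15&.&-18|{-82}&48&1/36|{-1/252}&4\\
25&\{ab\}(axy)(bcc)&3&.&.&3&.&.&.&.&170&-15&-1/36&-5\\
26&\{a\}(abcc)(bxy)&3&-9&.&6&.&.&.&12&-19&48&-47/504&4\\
28&\{a\}(abc)(bcxy)&1&-6&.&4&.&.&.&4&-22&18&-7/12&-12\\
29&\{ab\}(axc)(cyb)&1&-8&.&3&.&.&.&12&-120&36&-11/42&6\\
31&\{a\}(axb)(byc)[c]&1&.&-3&.&2&.&.&96&-720&492&-47/21&120\\
32&[xya][ab](bcc)&5&.&.&.&.&.&.&.&13&-3&1/168&-3/5\\
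33|34&[xa][ayb](bcc)&120&.&.&.&.&.&39&72|0&160|72&27&-1/72|{-11/504}&-8/5\\
35|36&[xa][ab](bycc)&120&.&.&-72&.&174&63&168|0&3052|3060&-375&97/2520|11/360&22/5\\
37&[a][axyb](bcc)&240&.&-3&.&2&.&.&.&-160&252&-13/560&-11/10\\
38|39&[a][axb](bycc)&240&.&5&96&-6&60&.&.&5624|5816&-552&89/1680|97/1680&49/10\\
40&[a][ab](bxycc)&240&-192&23&288&6&.&.&288&11600&-1356&-61/560&-71/10\\
41|42&[xa][abc](bcy)&5&.&.&-3&.&9&1&4|0&194|198&-29&11/210&6\\
43|44&[a][axbc](bcy)&30&.&1&12&-1&18&.&.&1164|1188&-174&8/105|17/210&6\\
45&[a][abc](bcxy)&30&-48&7&48&3&.&.&.&2352&-348&-23/70&-24\\
46|47&[xab][ac](bcy)&5&8&.&1&.&6&-30&.&540|648&-210&12/35|33/70&18\\
48&[ab][ac](bcxy)&5&5&.&5&.&.&.&.&594&-210&-41/140&-36\\
49&[ab][abc](cxy)&5&-8&.&-1&.&.&.&.&-288&-42&-12/35&-18\\
50&[a][abbc](cxy)&60&-48&-2&24&1&.&.&.&384&-144&-16/105&-12\\
51&[aab][bc](cxy)&5&-4&.&-3&.&.&.&6&-250&45&19/210&6\\
52|53&[xaab](byc)[c]&60&48&.&-48&1&90&.&.&2580|2628&-390&8/105|17/210&6\\
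54&[aab](bxyc)[c]&60&156&-2&24&3&.&.&72&5208&-780&-3/35&-6\\
55|56&[aab](bxc)[cy]&10&8&.&12&.&-9&10&0|40&438|430&-65&-17/105|{-1/7}&-12\\
57&[xyab](abc)[c]&30&.&.&-24&-1&.&.&.&-1548&48&9/140&36/5\\
58|59&[xab](abcy)[c]&30&48&1&-12&3&.&-90&.&1908|2340&-798&-1/140|11/140&-54/5\\
60&[ab](abcxy)[c]&30&156&7&.&-3&.&.&.&5796&-1644&71/140&36/5\\
61|62&[xab](abc)[cy]&5&.&.&6&.&-15&-5&0|{-8}&-276|{-288}&22&-13/140|{-7/60}&-54/5\\
63|64&[ab](abcx)[cy]&5&8&.&8&.&-9&-29&0|{-44}&372|288&-119&9/28|71/420&36/5\\
65&[ab](abc)[cxy]&5&.&.&-4&.&.&.&.&-306&36&-3/140&36/5\\
66&[xya](abcc)[b]&240&.&-3&-192&-6&.&.&.&-13808&1020&59/1680&77/10\\
67|68&[xa](abycc)[b]&240&192&5&96&6&-252&-534&-528|0&2792|4888&-2814&37/5040|73/1008&-33/10\\
69&[xa](abcc)[by]&60&.&.&72&.&-180&-81&-60&-3452&255&-17/210&-44/5\\
70&[a](abxycc)[b]&240&312&23&-48&-2&.&.&.&10744&-3324&17/140&11/10\\
71&[a][ab][bc](cxy)&5&.&-4&.&-3&.&.&144&-960&240&76/35&144\\
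72|73&[xa][ab](byc)[c]&5&.&.&.&-3&54&24&96|0&876|972&-66&44/35&144\\
74|75&[a][axb](byc)[c]&5&.&4&.&-2&30&.&.&876|972&-66&64/35|68/35&144\\
76&[a][ab](bxyc)[c]&5&.&9&.&8&.&.&144&1848&-132&-72/35&-144\\
77|78&[a][ab](bxc)[cy]&5&.&4&.&6&-18&120&0|480&972|876&-66&-136/35|{-24/7}&-288\\
79&[xya][b][c](abc)&5&.&.&.&-4&.&.&.&-1328&-192&22/35&96\\
80|81&[xa][b][c](abcy)&5&.&4&.&2&-18&-153&-168|0&756|1324&-843&8/15|148/105&-24\\
82&[a][b][c](abcxy)&10&.&13&.&-2&.&.&.&2272&-996&81/70&12\\
83&[xa][yb][c](abc)&5&.&.&.&6&-120&-240&-192&-2656&-384&-38/35&-168\\
84&[xyaab](bcc)&240&-3&.&2&.&.&.&.&17&6&-13/13440&-1/20\\
85|86&[xaab](bycc)&240&5&.&-2&.&15&.&.&615|623&-87&89/40320|97/40320&1/5\\
87&[aab](bxycc)&80&5&.&6&.&.&.&4&407&-60&-61/13440&-3/10\\
88&[aabbc](cxy)&60&-2&.&1&.&.&.&.&8&-3&-1/315&-1/4\\
89|90&[xaabc](bcy)&60&2&.&-1&.&9&.&.&370|372&-60&1/315|17/5040&1/4\\
91&[aabc](bcxy)&30&5&.&5&.&.&.&.&371&-60&-23/1680&-1\\
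92&[xyabc](abc)&90&.&.&-3&.&.&.&.&-152&12&1/630&2/15\\
93|94&[xabc](abcy)&45&3&.&3&.&.&.&.&252|260&-42&-1/270|{-1/378}&-8/15\\
95&[abc](abcxy)&15&7&.&.&.&.&.&.&196&-30&1/42&4/5\\
96&[xyab](abcc)&40&-1&.&-2&.&.&.&.&-147&18&1/1344&3/10\\
97|98&[xab](abycc)&40&3&.&4&.&-5&-5&.&87|111&-36&-1/448|3/2240&-9/20\\
99&[ab](abxycc)&120&51&.&-10&.&.&.&.&1035&-270&43/2240&3/10\\
100&[xya](abbcc)&80&-1&.&-2&.&.&.&.&-147&18&1/2688&3/20\\
101|102&[xa](aybbcc)&480&10&.&12&.&-18&-19&-16|0&154|234&-103&-5/8064|23/40320&-1/10\\
103&[a](axybbcc)&2880&276&5&-24&.&.&.&.&7620&-1884&11/2688&1/40\\
104&(xyaabbcc)&2880&5&.&.&.&.&.&.&141&-30&1/23040&0\\
105&[a][b][abc](cxy)&5&.&-4&.&2&.&.&.&384&-144&-64/35&-144
\end{longtable}}

\end{document}
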